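\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\newcommand{\K}{\mathcal K}
\newcommand{\Sch}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\rel}{\rightsquigarrow}
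\title[Multiplicative commutators]{Multiplicative commutators in stable
$C^*$-algebras and Schatten groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a stable $C^*$-algebra. We prove that every element in the
identity component of its invertible group is a product of two
multiplicative commutators, and that in general two cannot be replaced by
one. This is the optimal form of a theorem of de la Harpe and Skandalis.
We also determine the single commutators with a unipotent factor. In
particular, every invertible compact perturbation of the identity is the
commutator of two invertible compact perturbations of the identity. The
analogous statement for the Schatten class $\Sch_r$ holds exactly when $r>2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $\K$ be the algebra of compact operators on a separable
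infinite-dimensional complex Hilbert space $\mathcal H$. A $C^*$-algebra $A$
is \emph{stable} if $A\cong A\otimes\K$. We denote by $\GL(A)$ the group of
invertible elements of the form $1+x$, $x\in A$, in the unitization of $A$,
and by $\GL_0(A)$ its identity component. The two kinds of commutator are
written
\[
 (a,b)=aba^{-1}b^{-1},\qquad [x,y]=xy-yx .
\]

By a theorem of Shoda \cite{Shoda}, every complex matrix of determinant one
is a multiplicative commutator. Brown and Pearcy \cite{BP} began the study
of the corresponding problem for Hilbert space operators in 1966. In 1976,
L.~G.~Brown and Schochet \cite{BS} showed that no determinant survives on
$\GL(\K)$. They wrote each of its elements as a product of at most eight
commutators $(a_j,b_j)^{\pm1}$, with $b_j\in\GL(\K)$ and $a_j$ bounded and
invertible.

In 1984, de la Harpe and Skandalis \cite{HS} proved that $\GL_0(A)$ is a
perfect group for every stable $C^*$-algebra $A$. They also showed that, in
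a simple unital AF algebra, an invertible element with trivial determinant
is a product of four commutators. Bounds for further simple algebras were
obtained by Ng \cite{Ng}, who raised the question of reducing them; see
also \cite{Thomsen,NR}. For stable algebras, and already for $\K$, these
works leave the exact number undetermined.

\vskip 2mm
{\bf Question.} How many commutators are needed to express every element of
$\GL_0(A)$ when $A$ is stable? Is every element of $\GL(\K)$ a single
commutator in $\GL(\K)$?
\vskip 2mm

The second question is the multiplicative form of the problem of Pearcy and
Topping \cite{PT}, who asked whether each compact operator equals $[x,y]$
with $x,y$ compact. Anderson \cite{Anderson} treated the rank-one
projection in 1977, and Liu \cite{Liu} recently settled the general case.
Liu and Yang \cite{LY} then proved the Schatten class version, and Cui and
Ma \cite{CM} obtained single additive commutators in several classes of
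simple unital $C^*$-algebras. These results do not transfer to groups by
substitution, since
\[
 (1+x,1+y)=1+[x,y](1+x)^{-1}(1+y)^{-1}
\]
depends on more than $[x,y]$. We shall see that the multiplicative problem
also has a topological obstruction of its own.

\subsection{Main results}
Our first theorem answers both questions. An element is called
\emph{unipotent} if its spectrum is $\{1\}$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every $g\in\GL(\K)$ equals $(a,b)$ for some $a,b\in\GL(\K)$ with $b$
unipotent.
\item If $A$ is a stable $C^*$-algebra, then every element of $\GL_0(A)$ is
a product of two commutators of elements of $\GL_0(A)$.
\item For $A=C_0((0,1])\otimes\K$, some element of $\GL_0(A)$ is not a
commutator in $\GL(A)$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) follow from an exact criterion. For $g\in\GL(A)$, let
$J_g$ be the closed right ideal $\overline{(g-1)A}$.

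\begin{theorem}\label{thm:criterion}
Let $A$ be a stable $C^*$-algebra and $g\in\GL(A)$. The following are
equivalent.
\begin{enumerate}
\item $g=(a,b)$ with $a,b\in\GL_0(A)$ and $b$ unipotent.
\item $g=(a,b)$ with $a,b\in\GL(A)$, where $0$ lies in the unbounded
component of $\mathbb C\setminus\spec(b)$.
\item $g$ is joined to $1$ by a path of invertible elements of $1+J_g$.
\end{enumerate}
\end{theorem}

The criterion also shows that one commutator suffices in every separable
stable $C^*$-algebra which has real rank zero, or which is simple and has
stable rank one; see Corollary~\ref{cor:regular}.

For $1\le p<\infty$, let $\Sch_p$ be the Schatten class on $\mathcal H$,
and let $\GL(\Sch_p)$ be the group of invertible operators in $1+\Sch_p$.

\begin{theorem}\label{thm:schatten}
Let $1\le p,q,r<\infty$ and $1/r=1/p+1/q$. Then
\[
 \{(a,b):a\in\GL(\Sch_p),\ b\in\GL(\Sch_q)\}=\GL(\Sch_r)
\]
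if and only if $r>2$.
\end{theorem}

\subsection{The method}
To write $g=(a,b)$ is to find $b$ such that $gb$ is conjugate to $b$. For
matrices, this can be done by factoring a conjugate of $g$ into triangular
matrices, as in Sourour \cite{Sourour}. We use the continuous triangular
factorization of Gohberg and Krein \cite{GK}.

We identify $A$ with an algebra of $\mathbb Z\times\mathbb Z$ matrices whose
entries act on $L^2[0,1]$ with coefficients in $A$. The path in
Theorem~\ref{thm:criterion}(3) gives factorizations
\[
 1+X=(1+N_+)(1+N_-)^{-1}
\]
for all $X$ near a model of $g-1$, where the entries of $N_+$ and $N_-$ are
Volterra kernels of opposite types. Let $C$ be the bilateral shift whose
weight is multiplication by $2+\cos\pi t$, and let $c=1+C$. Friedrichs'
method of similar operators \cite{Friedrichs} shows that both
$(1+N_\pm)c$ are similar to $c$. Thus
\begin{equation}\label{eq:model}
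 (1+X)\,\beta c\beta^{-1}=\alpha c\alpha^{-1}.
\end{equation}
Here $\alpha-1$ and $\beta-1$ belong to the algebra, but $C$ is only a
multiplier.

To correct this, we conjugate \eqref{eq:model} by an unbounded diagonal
operator $D$. The operator $D^{-1}CD$ is a quasinilpotent element of the
algebra. If $D$ varies slowly enough, then $\alpha$ and $\beta$ remain
bounded. We need $X=D(g-1)D^{-1}$, so $\alpha$ and $\beta$ themselves depend
on $D$. We therefore solve \eqref{eq:model} for a compact family of
operators $D$ at once, and choose a member of the family at the end. This
argument uses no theorem on additive commutators.

For Theorem~\ref{thm:schatten} we convert the additive theorem of \cite{LY}
into a multiplicative one, using the monodromy of the elliptic
Knizhnik--Zamolodchikov--Bernard connection.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible elements}
Let $J$ be a closed right ideal of a $C^*$-algebra $A$. It is invariant
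under right multiplication by multipliers of $A$. We put
$\GL(J)=\GL(A)\cap(1+J)$. Note that $g\in\GL(J_g)$ for each $g\in\GL(A)$.

\begin{definition}
An element $g\in\GL(A)$ is \emph{admissible} if it is joined to $1$ by a
path in $\GL(J_g)$.
\end{definition}

\begin{lemma}\label{lem:push}
Let $\gamma:[0,1]\to\GL(A)$ be a path whose endpoints lie in $\GL(J)$. If
\[
 \dist(\gamma(t)-1,J)\,\|\gamma(t)^{-1}\|<1\qquad(0\le t\le1),
\]
then the endpoints are joined by a path in $\GL(J)$.
\end{lemma}
\begin{proof}
The set $O_t=\{z\in J:\|\gamma(t)-1-z\|\,\|\gamma(t)^{-1}\|<1\}$ is nonempty
and convex, and $1+O_t\subset\GL(J)$. A point of $O_t$ belongs to $O_{t'}$
for all $t'$ near $t$. A partition of unity therefore gives a continuous
choice $z(t)\in O_t$. Join $1+z(0)$ to $\gamma(0)$ and $1+z(1)$ to
$\gamma(1)$ by line segments.
\end{proof}

\begin{lemma}\label{lem:path}
If $g=1+T$ is admissible, there are $m\ge1$ and $y_1,\dots,y_m\in A$ such
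that
\begin{equation}\label{eq:gamma}
 \gamma(t)=1+tT+\sum_{j=1}^m Ty_j\,\frac{\sqrt2\sin\pi jt}{\pi j}
\end{equation}
is invertible for every $t\in[0,1]$.
\end{lemma}
\begin{proof}
Let $\gamma_0$ be a path from $1$ to $g$ in $\GL(J_g)$. The function
$\gamma_0(t)-1-tT$ belongs to $C_0((0,1),J_g)$. By Fej\'er's theorem, the
functions $\sin\pi jt$ span a dense subspace of $C_0((0,1))$. Hence the
functions $Ty\sin\pi jt$, with $y\in A$ and $j\ge1$, span a dense subspace of
$C_0((0,1),J_g)$. So $\gamma_0$ is a uniform limit of functions of the form
\eqref{eq:gamma}.
\end{proof}

\subsection{Kernels and matrices}
From here to the end of Section~\ref{sec:unbounded}, $A$ is separable and
acts faithfully and nondegenerately on a Hilbert space. Set
\[
 \fB=A\otimes\K(L^2[0,1]),\qquad \fA=\fB\otimes\K(\ell^2(\mathbb Z)).
\]
We regard elements and multipliers of $\fA$ as matrices
$(x_{kl})_{k,l\in\mathbb Z}$. In $L^2[0,1]$ we use the orthonormal basis
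$\varphi_0=1$, $\varphi_j(t)=\sqrt2\cos\pi jt$. Let $p_n$ project onto the
span of $\varphi_0,\dots,\varphi_n$, let $q_n$ project onto
$\ell^2(\{-n,\dots,n\})$, and put
\[
 Q_n=1\otimes p_n\otimes q_n .
\]
Let $e_{ij}$ be the rank-one operator
$\langle\,\cdot\,,\varphi_j\rangle\varphi_i\otimes q_0$ on
$L^2[0,1]\otimes\ell^2(\mathbb Z)$.

\begin{definition}
Let $\cX$ be the Banach algebra of strongly measurable, essentially bounded
kernels $N:[0,1]^2\to A$, with norm $\|\cdot\|_\infty$ and product
\[
 (NN')(s,t)=\int_0^1N(s,r)N'(r,t)\,dr .
\]
Let $\cX_+$ and $\cX_-$ be the subalgebras of kernels supported in
$\{s\ge t\}$ and $\{s\le t\}$, respectively. For $j\ge1$, put
\[
 \nu_j(N)=\operatorname*{ess\,sup}_{s,t}\
 (j-1)!\,|s-t|^{1-j}\|N(s,t)\|\in[0,\infty].
\]
\end{definition}

We identify a kernel with its integral operator. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:HS}
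 \|N\|^2\le\iint\|N(s,t)\|^2\,ds\,dt\le\|N\|_\infty^2 .
\end{equation}
Approximation by step functions then shows that $\cX\subset\fB$. We have
$\nu_1=\|\cdot\|_\infty$ and
\begin{equation}\label{eq:volterra}
 \nu_1(N)\le\frac{\nu_j(N)}{(j-1)!},\qquad
 \nu_{j+1}(NN')\le\nu_1(N)\,\nu_j(N'),
\end{equation}
whenever $N,N'$ both lie in $\cX_+$ or both lie in $\cX_-$. The second
inequality follows by integrating $|r-t|^{j-1}/(j-1)!$ over the interval
between $t$ and $s$.

\begin{definition}
For $R\ge1$ and a matrix $x$ over $\fB$, put
\[
 |x|_R=\sum_{d\in\mathbb Z}R^{|d|}\sup_k\|x_{k+d,k}\| .
\]
For a matrix $x$ over $\cX$, put
\begin{gather*}
 \|x\|_{R,j}=\sum_{d\in\mathbb Z}R^{|d|}\sup_k\nu_j(x_{k+d,k}),\qquad
 \langle x\rangle_{R,j}=\sum_{k,l}R^{|k-l|}\nu_j(x_{kl}),\\
 \|x\|_{\cW}=\sum_{k,l}e^{k^2+l^2}\|x_{kl}\|_\infty .
\end{gather*}
We use the following spaces, each with the topology of the norms named.
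\begin{enumerate}
\item $\cE$ consists of the matrices over $\fB$ with $|x|_R<\infty$ for all
$R$ and $\lim_{|k|\to\infty}\|x_{k+d,k}\|=0$ for all $d$.
\item $\cE_\pm$ consists of the $x\in\cE$ with entries in $\cX_\pm$ and
$\|x\|_{R,1}<\infty$ for all $R$.
\item $\cW$ consists of the matrices over $\cX$ with $\|x\|_\cW<\infty$, and
$\cW_\pm$ of those whose entries lie in $\cX_\pm$.
\end{enumerate}
\end{definition}

The limit in (1) refers to the operator norm, also for $x\in\cE_\pm$. All
these spaces are complete, and their defining norms are submultiplicative.
Summing over diagonals shows that $\cE\subset\fA$ and $\|x\|\le|x|_1$. The
inclusions $\cE_\pm\subset\cE$ and $\cW\subset\cE$ are continuous, and
$\cW=\cW_+\oplus\cW_-$ with contractive projections.

\begin{proposition}\label{prop:radical}
{\rm(1)} If $x,z$ are both matrices over $\cX_+$, or both over $\cX_-$, then
\[
 \|xz\|_{R,j+1}\le\|x\|_{R,1}\|z\|_{R,j},\qquad
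 \langle xz\rangle_{R,j+1}\le\langle x\rangle_{R,1}\|z\|_{R,j},
\]
whenever the right-hand sides are finite.

{\rm(2)} Let $\mathcal R$ be one of $\cE_\pm$, $\cW_\pm$. Then $1+x$ is
invertible for each $x\in\mathcal R$, and $x\mapsto(1+x)^{-1}-1$ is a
continuous map of $\mathcal R$ into itself.
\end{proposition}
\begin{proof}
Part (1) follows from \eqref{eq:volterra} and
$R^{|k-l|}\le R^{|k-i|}R^{|i-l|}$. It gives
$\|x^j\|_{R,1}\le\|x\|_{R,1}^j/(j-1)!$ on $\cE_\pm$. In the same way,
\eqref{eq:volterra} gives $\|x^j\|_\cW\le\|x\|_\cW^j/(j-1)!$ on $\cW_\pm$.
Thus the Neumann series converges in each defining norm, uniformly on the
balls of that norm.
\end{proof}

\subsection{A change of coordinates}
A compact operator has block decompositions whose blocks decay as fast as
we wish; this is used, for example, in \cite[Section~2]{Liu}. We need the
following version.

\begin{lemma}\label{lem:coordinates}
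Let $A$ be stable, $T\in A$, and $\delta_n>0$ for $n\ge0$. There is a
$*$-isomorphism $\pi:A\to\fA$ such that
\[
 \|\pi(T)-T\otimes e_{00}\|<\delta_0,\qquad
 \|\pi(T)-Q_n\pi(T)Q_n\|<\delta_n\quad(n\ge0).
\]
\end{lemma}
\begin{proof}
Write $A=B\otimes\K(\ell^2(\mathbb N))$, and let $F_r$ be the projection
onto the first $r$ coordinates. Choose $r_n$ with
$\|T-F_{r_n}TF_{r_n}\|<\delta_n/2$. Put
$I_n=\{0,\dots,n\}\times\{-n,\dots,n\}$, $I=\bigcup_nI_n$ and $o=(0,0)$. Then
$I_0=\{o\}$, we have $\fA=B\otimes\K(\ell^2(\mathbb N\times I))$, and $Q_n$
corresponds to the subset $\mathbb N\times I_n$.

Enumerate $\mathbb N\times(I\setminus\{o\})$ as $v_1,v_2,\dots$. Choose
positive integers $i_j$ with $i_{j+1}\ge i_j+2$ such that $i_j>r_n$ for each
of the finitely many $n$ with $v_j\notin\mathbb N\times I_n$. Define a
bijection $\psi:\mathbb N\to\mathbb N\times I$ by sending $i_j$ to $v_j$, and
the remaining integers, in increasing order, to $(1,o),(2,o),\dots$. Then
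$\psi(i)=(i,o)$ for $i\le r_0$, and $\psi(i)\in\mathbb N\times I_n$ for
$i\le r_n$. The induced isomorphism $\pi$ satisfies
\[
 \pi(F_{r_0}TF_{r_0})=F_{r_0}TF_{r_0}\otimes e_{00},\qquad
 \pi(F_{r_n}TF_{r_n})\in Q_n\fA Q_n .
\]
Both estimates follow from the triangle inequality.
\end{proof}

\section{Triangular factorization and similarity to a shift}
\label{sec:shift}

In this section we fix $T,y_1,\dots,y_m\in A$ for which the path $\gamma$ in
\eqref{eq:gamma} is invertible. Put
\begin{equation}\label{eq:T0}
 Y=\sum_{j=1}^my_j\otimes e_{0j},\qquad
 T_0=(1-Y)(T\otimes e_{00})(1+Y).
\end{equation}
Since $Y^2=0$, we have $1-Y=(1+Y)^{-1}$. Moreover,
\[
 T_0=T\otimes e_{00}+\sum_{j=1}^m Ty_j\otimes e_{0j}\in Q_m\fA Q_m .
\]
Thus all entries of $T_0$ vanish except the $(0,0)$ entry, which is the
kernel $(s,t)\mapsto\gamma'(t)$. In particular, $T_0\in\cW$.

\begin{lemma}\label{lem:factor}
There are $\varepsilon>0$ and continuous maps $N_\pm$ from
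\[
 \mathcal U=\{X\in\cW:\|X-T_0\|_\cW<\varepsilon\}
\]
to $\cW_\pm$ such that $1+X=(1+N_+(X))(1+N_-(X))^{-1}$.
\end{lemma}
\begin{proof}
Let $L\in\cX_+$ and $U\in\cX_-$ be the two triangular parts of the kernel
$\gamma(\min\{s,t\})^{-1}\gamma'(t)$. Since $\gamma(0)=1$,
\[
 (LU)(s,t)=\int_0^{\min\{s,t\}}
 \gamma(r)^{-1}\gamma'(r)\gamma(r)^{-1}\,dr\;\gamma'(t)
 =\bigl(1-\gamma(\min\{s,t\})^{-1}\bigr)\gamma'(t).
\]
Placing $L$ and $U$ in the $(0,0)$ entry, we obtain $1+T_0=(1+L)(1+U)$ with
$L\in\cW_+$ and $U\in\cW_-$. Hence
\[
 1+X=(1+L)(1+E)(1+U),\qquad E=(1+L)^{-1}(X-T_0)(1+U)^{-1}.
\]
Choose $\varepsilon$ so that $\|E\|_\cW<1$ for $X\in\mathcal U$.

We factor $1+E$ by the usual Wiener--Hopf argument. Let $\Pi:\cW\to\cW_+$ be
the projection. The operator $F\mapsto\Pi(FE)$ on $\cW_+$ has norm less than
one. Therefore
\[
 F+\Pi(E+FE)=0
\]
has a unique solution $F\in\cW_+$, and it depends continuously on $E$. The
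equation says that $(1+F)(1+E)\in1+\cW_-$. By
Proposition~\ref{prop:radical}(2), we may take
\[
 1+N_+=(1+L)(1+F)^{-1},\qquad
 1+N_-=\bigl((1+F)(1+E)(1+U)\bigr)^{-1}.\qedhere
\]
\end{proof}

Let $M$ be multiplication by $\mu(t)=2+\cos\pi t$ on $L^2[0,1]$, viewed also
as a multiplier of $\fB$. The function $\mu$ is strictly decreasing with
values in $[1,3]$, and $M$ is tridiagonal in the basis $(\varphi_j)$. Let
$C$ be the multiplier of $\fA$ whose only nonzero entries are
\[
 C_{k+1,k}=M\qquad(k\in\mathbb Z).
\]

\begin{lemma}\label{lem:Gamma}
Let $V$ be a matrix over $\cX_\pm$ with $\langle V\rangle_{R,1}<\infty$ for
all $R$. According to the sign, define
\begin{align*}
 (\Gamma_+V)_{kl}&=\sum_{n\ge0}M^nV_{k-n,\,l-n-1}M^{-n-1},\\
 (\Gamma_-V)_{kl}&=-\sum_{n\ge0}M^{-n-1}V_{k+n+1,\,l+n}M^n .
\end{align*}
Then $\Gamma_\pm V\in\cE_\pm$, and
\[
 (\Gamma_\pm V)C-C(\Gamma_\pm V)=V,\qquad
 \|\Gamma_\pm V\|_{R,j}\le R\langle V\rangle_{R,j}.
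\]
\end{lemma}
\begin{proof}
On $\cX_+$, the map $N\mapsto M^nNM^{-n-1}$ multiplies a kernel by
$\mu(s)^n/\mu(t)^{n+1}$. For $s>t$ this factor is at most $1$ and tends to
$0$ as $n\to\infty$. So the map does not increase $\nu_j$, and
$\|M^nNM^{-n-1}\|\to0$ by \eqref{eq:HS} and dominated convergence. The same
holds for $N\mapsto M^{-n-1}NM^n$ on $\cX_-$, where the factor is
$\mu(t)^n/\mu(s)^{n+1}$ and $s<t$.

An entry of $\Gamma_\pm V$ with $k-l=d$ involves only the entries of $V$ on
the diagonal $d+1$, each at most once. This proves absolute convergence and
the estimate. If $V$ has one nonzero entry, the preceding paragraph shows
that $\Gamma_\pm V\in\cE_\pm$. The general case follows from the estimate
and completeness.

Finally, $(ZC-CZ)_{kl}=Z_{k,l+1}M-MZ_{k-1,l}$. For $Z=\Gamma_+V$ and
$Z=\Gamma_-V$, this equals
\[
 \Bigl(\sum_{n\ge0}-\sum_{n\ge1}\Bigr)M^nV_{k-n,l-n}M^{-n}
 \quad\text{and}\quad
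 \Bigl(\sum_{n\ge0}-\sum_{n\ge1}\Bigr)M^{-n}V_{k+n,l+n}M^{n},
\]
respectively. Both are $V_{kl}$.
\end{proof}

We now run Friedrichs' iteration \cite{Friedrichs}. The Volterra estimate
\eqref{eq:volterra} removes the need for a smallness assumption.

\begin{proposition}\label{prop:model}
There are continuous maps $Z_\pm:\mathcal U\to\cE_\pm$ such that the
invertible elements $\alpha=1+Z_+(X)$ and $\beta=1+Z_-(X)$ satisfy
\begin{equation}\label{eq:bounded}
 (1+X)\,\beta(1+C)\beta^{-1}=\alpha(1+C)\alpha^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Fix a sign, and write $N=N_\pm(X)$, $\Gamma=\Gamma_\pm$ and $V=N+NC$. The
entries $V_{kl}=N_{kl}+N_{k,l+1}M$ lie in $\cX_\pm$, and
$\langle V\rangle_{R,1}$ is at most $\|N\|_\cW$ times a constant depending
on $R$. Define
\[
 Z_1=\Gamma V,\qquad Z_{j+1}=\Gamma(VZ_j).
\]
By Proposition~\ref{prop:radical}(1), Lemma~\ref{lem:Gamma} and induction,
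$Z_j\in\cE_\pm$ depends continuously on $N$, and
$\|Z_j\|_{R,j}\le(R\langle V\rangle_{R,1})^j$. Hence
\[
 \|Z_j\|_{R,1}\le\frac{(R\langle V\rangle_{R,1})^j}{(j-1)!}.
\]
So $Z=\sum_jZ_j$ converges in $\cE_\pm$ and depends continuously on $N$. It
satisfies $ZC-CZ=V+VZ$, that is,
\[
 (1+N)(1+C)(1+Z)=(1+Z)(1+C).
\]
Set $Z_\pm(X)=Z$. Since $1+Z$ is invertible, we obtain
\[
 (1+N_+)(1+C)=\alpha(1+C)\alpha^{-1},\qquad
 (1+N_-)(1+C)=\beta(1+C)\beta^{-1}.
\]
Now \eqref{eq:bounded} follows from $(1+X)(1+N_-)=1+N_+$.
\end{proof}

\section{A compact family of unbounded similarities}\label{sec:unbounded}

Fix a strictly positive contraction $h\in A$, an integer $m\ge1$, and a
sequence $1=\tau_0>\tau_1>\cdots$ tending to zero. Put
\[
 \chi_n(t)=\min\{1,\max\{0,t/\tau_n-1\}\},\qquad
 P_n=\chi_n(h)\otimes p_n\otimes q_n .
\]
Then $(P_n)$ is an approximate unit for $\fA$. Using a spectral projection
of $h$, let
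\[
 \overline P_n=1_{[\tau_n,1]}(h)\otimes p_n\otimes q_n,\qquad
 \fA_n=\{x\in\fA:x=\overline P_nx\overline P_n\}.
\]
The spaces $\fA_n$ increase, and
$P_n\fA P_n\subset\fA_n\subset Q_n\fA Q_n$. Fix also a strictly decreasing
sequence $(\rho_k)_{k\in\mathbb Z}$ in $(0,1)$.

\begin{definition}
Let $\Sigma$ be the set of sequences $\sigma=(\sigma_n)_{n\ge0}$ with
\[
 \sigma_0=\dots=\sigma_m=1,\qquad \sigma_{n+1}\in\{\sigma_n,\sigma_n/2\}.
\]
It is compact in the product topology. For $\sigma\in\Sigma$, let $f_\sigma$
be the continuous function on $[0,1]$ which is affine on each
$[\tau_{n+1},\tau_n]$ and satisfies $f_\sigma(\tau_n)=\sigma_n$. Define
$\lambda_k>0$ for $k\in\mathbb Z$ by $\lambda_0=1$ and
$\lambda_k/\lambda_{k+1}=\sigma_{|k|}$. Set
\[
 \Lambda=f_\sigma(h)\otimes\operatorname{diag}(\sigma_0,\sigma_1,\dots),
 \qquad D_k=\lambda_k\Lambda^{\rho_k},
\]
where the diagonal operator refers to the basis $(\varphi_j)$. For
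multipliers $x,y$ of $\fA$, write $x\rel_\sigma y$ if
\[
 x_{kl}D_l=D_ky_{kl}\qquad(k,l\in\mathbb Z).
\]
\end{definition}

Formally, $x\rel_\sigma y$ means $y=D^{-1}xD$ with $D=\bigoplus_kD_k$. The
relation is linear, it passes to norm limits, and $1\rel_\sigma1$. It is
multiplicative: if $x\rel_\sigma y$ and $x'\rel_\sigma y'$, then
\[
 (xx')_{kl}D_l=\sum_ix_{ki}D_iy'_{il}=D_k(yy')_{kl},
\]
with strongly convergent sums. Each $D_k$ is injective, so $x$ determines
$y$.

Let $x\in\fA_n$. The projection $1_{[\tau_n,1]}(h)\otimes p_n$ commutes with
$\Lambda$, and $\sigma_n^2\le\Lambda\le1$ on its range. We may therefore
define
\[
 (\Delta^+_\sigma x)_{kl}=D_kx_{kl}D_l^{-1},\qquad
 (\Delta^-_\sigma x)_{kl}=D_k^{-1}x_{kl}D_l .
\]
In these formulas $\Lambda$ can be replaced by the invertible multiplier
$\max\{\Lambda,\sigma_n^2\}$. Thus $\Delta_\sigma^\pm x\in\fA_n$, and
\[
 \Delta^+_\sigma x\rel_\sigma x,\qquad x\rel_\sigma\Delta^-_\sigma x .
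\]
The elements $\Delta_\sigma^\pm x$ depend on $\sigma$ only through
$\sigma_0,\dots,\sigma_n$, and they equal $x$ when $n=m$. For $|k|,|l|\le n$
we have $\lambda_k/\lambda_l\le\sigma_n^{-|k-l|}$. Consequently,
\begin{equation}\label{eq:Delta}
 \|(\Delta_\sigma^\pm x)_{kl}\|\le\sigma_n^{-2-|k-l|}\|x_{kl}\|
 \qquad(x\in\fA_n).
\end{equation}

\begin{lemma}\label{lem:uniform}
There are constants $\kappa_n$, depending only on $n$, such that
\[
 \|x\|_\cW\le\kappa_n\|x\|\quad(x\in Q_n\fA Q_n),\qquad
 \|\Delta_\sigma^+x\|_\cW\le\kappa_n\|x\|\quad(x\in\fA_n,\ \sigma\in\Sigma).
\]
\end{lemma}
\begin{proof}
An element $x\in Q_n\fA Q_n$ has entries only for $|k|,|l|\le n$. Each entry
is a kernel $\sum_{i,j\le n}a_{ij}\varphi_i(s)\varphi_j(t)$ with
$\|a_{ij}\|\le\|x_{kl}\|$, so $\|x_{kl}\|_\infty\le2(n+1)^2\|x_{kl}\|$. By
\eqref{eq:Delta} and $\sigma_n\ge2^{-n}$, we may take
\[
 \kappa_n=2(n+1)^2(2n+1)^2e^{2n^2}2^{n(2n+2)}.\qedhere
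\]
\end{proof}

\begin{proposition}\label{prop:compactify}
Let $\mathcal F$ be a compact subset of $\cE$. There is $\sigma\in\Sigma$
with the following properties.
\begin{enumerate}
\item For each $x\in\mathcal F$ there is $\widetilde x\in\fA$ with
$x\rel_\sigma\widetilde x$.
\item There is a quasinilpotent $\widetilde C\in\fA$ with
$C\rel_\sigma\widetilde C$.
\end{enumerate}
\end{proposition}
\begin{proof}
The maps $x\mapsto P_nxP_n$ are contractive for every norm $|\cdot|_R$. Each
diagonal of an element $x\in\cE$ lies in $c_0(\mathbb Z,\fB)$, so dominated
convergence gives $|x-P_nxP_n|_R\to0$. This convergence is uniform on the
compact set $\mathcal F$. Choose $m\le n_0<n_1<\cdots$ with
\[
 |x-P_{n_i}xP_{n_i}|_{2^{i+1}}\le8^{-i}\qquad(x\in\mathcal F,\ i\ge0).
\]
Let $\sigma_n=1$ for $n\le n_0$, and $\sigma_n=2^{-i}$ for
$n_{i-1}<n\le n_i$. Then $\sigma\in\Sigma$ and $\sigma_n\to0$.

For $x\in\mathcal F$, write $x=\sum_{i\ge0}x^{(i)}$, where
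\[
 x^{(0)}=P_{n_0}xP_{n_0},\qquad
 x^{(i)}=P_{n_i}xP_{n_i}-P_{n_{i-1}}xP_{n_{i-1}}\in\fA_{n_i}\quad(i\ge1).
\]
For $i\ge1$ we have $|x^{(i)}|_{2^i}\le9\cdot8^{-i}$, and \eqref{eq:Delta}
gives
\[
 \|\Delta_\sigma^-x^{(i)}\|\le|\Delta_\sigma^-x^{(i)}|_1
 \le4^i|x^{(i)}|_{2^i}\le9\cdot2^{-i}.
\]
Thus $\widetilde x=\sum_i\Delta_\sigma^-x^{(i)}$ converges in $\fA$, and
$x\rel_\sigma\widetilde x$.

For (2), let $(M_{ij})$ be the matrix of $M$ in the basis $(\varphi_j)$. Let
$G_k$ be the tridiagonal matrix with entries
$\sigma_i^{-\rho_{k+1}}M_{ij}\sigma_j^{\rho_k}$. Since
$\sigma_j/\sigma_i\le2$ for $|i-j|\le1$, these entries have modulus at most
$6\sigma_j^{\rho_k-\rho_{k+1}}$. Hence $G_k$ is compact and $\|G_k\|\le18$.
Since $f_\sigma(0)=0$, the operator
\[
 \widetilde C_{k+1,k}
 =\sigma_{|k|}\,f_\sigma(h)^{\rho_k-\rho_{k+1}}\otimes G_k
\]
belongs to $\fB$. It has norm at most $18\sigma_{|k|}$ and satisfies
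$D_{k+1}\widetilde C_{k+1,k}=MD_k$. Let the other entries of $\widetilde C$
be zero. Then $C\rel_\sigma\widetilde C$, and $\widetilde C$ is a weighted
shift whose weights lie in $\fB$ and tend to zero in both directions. It
therefore belongs to $\fA$ and is quasinilpotent.
\end{proof}

\section{Exponentials of additive commutators}\label{sec:kzb}

The differential equation in this section is the elliptic
Knizhnik--Zamolodchikov--Bernard equation of Levin and Racinet \cite{LR} and
Calaque, Enriquez and Etingof \cite{CEE}. Its monodromy relation is well
known for formal power series; see \cite{Hain}. We evaluate it on operators
and keep track of the ideals. We write $\ad_X$ for the map $Y\mapsto[X,Y]$.

\begin{proposition}\label{prop:kzb}
Let $1\le p\le q<\infty$, $Y\in\Sch_p$ and $X\in\Sch_q$. Suppose that no two
points of the spectrum of $T=[X,Y]$ differ by a nonzero integer. Then
$e^{-2\pi iT}=(a,b)$ for some $a\in\GL(\Sch_p)$ and $b\in\GL(\Sch_q)$.
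\end{proposition}
\begin{proof}
Replacing $X,Y$ by $tX,t^{-1}Y$, we may assume that $\|X\|<1/2$. Then
$\ad_X$ has norm less than one on $\Sch_p$.

Let $\vartheta$ be the odd Jacobi theta function of the lattice
$\mathbb Z+i\mathbb Z$, normalized by $\vartheta'(0)=1$. It is entire, its
zeros are simple and are exactly the lattice points, and
\[
 \vartheta(z+1)=-\vartheta(z),\qquad
 \vartheta(z+i)=-e^{\pi-2\pi iz}\vartheta(z).
\]
The function
\[
 k(z,u)=\frac{u\,\vartheta(z+u)}{\vartheta(z)\,\vartheta(u)}
\]
is holomorphic for $z$ outside the lattice and $|u|<1$. It satisfies
$k(z+1,u)=k(z,u)$ and $k(z+i,u)=e^{-2\pi iu}k(z,u)$. Moreover, $zk(z,u)$
extends holomorphically to $z=0$, with value $u$. Put
\[
 \Omega(z)=k(z,\ad_X)Y\in\Sch_p,\qquad E=e^{2\pi iX}\in\GL(\Sch_q).
\]
Then
\[
 \Omega(z+1)=\Omega(z),\qquad \Omega(z+i)=E^{-1}\Omega(z)E,
\]
and $\Omega(z)=T/z+\sum_{n\ge0}\Omega_nz^n$ near $0$.

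The \emph{transport} along a path avoiding the lattice is the final value of
the solution of $\Phi'=\Omega\Phi$ with initial value $1$. Solving the
equation in the Banach algebra $\mathbb C1+\Sch_p$ shows that each transport
lies in $\GL(\Sch_p)$. Consider the square with vertices $(\pm1\pm i)/2$.
Let $U$ be the transport along its bottom side from left to right, and $V$
the transport up its left side. The transport up the right side is also
$V$, and the transport along the top from left to right is $E^{-1}UE$. Thus
the transport once around the boundary, counterclockwise from the lower
left vertex, is
\begin{equation}\label{eq:loop}
 V^{-1}E^{-1}U^{-1}EVU=W^{-1}U^{-1}WU,\qquad W=EV\in\GL(\Sch_q).
\end{equation}

We claim that \eqref{eq:loop} is similar to $e^{2\pi iT}$. On
$\mathcal B(\mathcal H)$ we have $\spec(\ad_T)\subset\spec(T)-\spec(T)$, by
\cite{Rosenblum}. So $n-\ad_T$ is invertible for all integers $n\ge1$, and
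the inverses have a common bound $c$. Define $H_0=1$ and
\[
 (n-\ad_T)H_n=\sum_{j=0}^{n-1}\Omega_{n-1-j}H_j\qquad(n\ge1).
\]
Choose $R$ with $\|\Omega_n\|\le R^{n+1}$ for all $n$. Induction gives
$\|H_n\|\le(1+c)^nR^n$. Hence $H(z)=\sum_nH_nz^n$ is holomorphic and
invertible near $0$, and the recursion says that $H(z)e^{T\log z}$ solves
$\Phi'=\Omega\Phi$. The transport around a small circle based at $z_1$ is
therefore $H(z_1)e^{2\pi iT}H(z_1)^{-1}$. The circle and the boundary of the
square are freely homotopic in the complement of the lattice. This proves
the claim.

Taking inverses, we see that $e^{-2\pi iT}$ is similar to
$(U^{-1},W^{-1})$. Similarities preserve $\GL(\Sch_p)$ and $\GL(\Sch_q)$,
so the proposition follows.
\end{proof}

\section{Main results}

We first combine Sections~\ref{sec:shift} and~\ref{sec:unbounded}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:criterion}}]
Clearly (1) implies (2). Assume (2). The element $gb=aba^{-1}$ has the same
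spectrum as $b$. For $\lambda\notin\spec(b)$, it follows that
\[
 (gb-\lambda)(b-\lambda)^{-1}=1+(g-1)b(b-\lambda)^{-1}\in\GL(J_g).
\]
This equals $g$ at $\lambda=0$ and tends to $1$ as $\lambda\to\infty$.
Moving $\lambda$ from $0$ to $\infty$ outside $\spec(b)$ gives (3).

Assume (3), write $g=1+T$, and take $m,y_1,\dots,y_m$ from
Lemma~\ref{lem:path}. If $A=B\otimes\K$, then $T,y_1,\dots,y_m$ lie in
$B_0\otimes\K$ for a separable $C^*$-subalgebra $B_0\subset B$. So we may
assume that $A$ is separable. Let $Y,T_0$ be as in \eqref{eq:T0}, and let
$\varepsilon,\mathcal U$ be as in Lemma~\ref{lem:factor}.

Choose a decreasing positive sequence $(\delta_n)_{n\ge m}$, tending to
zero, with
\begin{equation}\label{eq:delta}
 2\kappa_m\delta_m+2\sum_{n>m}\kappa_n\delta_{n-1}<\varepsilon .
\end{equation}
Apply Lemma~\ref{lem:coordinates} with the bounds
$\delta_{\max\{m,n\}}/(1+\|Y\|)^2$, and put
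\[
 T'=(1-Y)\pi(T)(1+Y).
\]
Since $Y$ commutes with $Q_n$ for $n\ge m$, we obtain
\[
 \|T'-T_0\|<\delta_m,\qquad \|T'-Q_nT'Q_n\|<\delta_n\quad(n\ge m).
\]
It suffices to prove (1) for the element $1+T'$ of $\GL(\fA)$.

For fixed $n$, the element $P_nT'P_n$ tends to $Q_nT'Q_n$ as $\tau_n\to0$.
We may therefore choose the sequence $(\tau_n)$ of
Section~\ref{sec:unbounded} so that $\|T'-P_nT'P_n\|<\delta_n$ for $n\ge m$.
The constants $\kappa_n$ do not depend on this choice. Set
\[
 X_m=P_mT'P_m,\qquad X_n=P_nT'P_n-P_{n-1}T'P_{n-1}\quad(n>m).
\]
Then $X_n\in\fA_n$ and $T'=\sum_{n\ge m}X_n$. Also
$\|X_m-T_0\|<2\delta_m$, and $\|X_n\|<2\delta_{n-1}$ for $n>m$.

For \emph{every} $\sigma\in\Sigma$, define
\[
 X(\sigma)=\sum_{n\ge m}\Delta_\sigma^+X_n
 =X_m+\sum_{n>m}\Delta_\sigma^+X_n .
\]
By Lemma~\ref{lem:uniform} and \eqref{eq:delta}, the series converges in
$\cW$ uniformly in $\sigma$, and $X(\sigma)\in\mathcal U$. Each term is a
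locally constant function of $\sigma$, so $\sigma\mapsto X(\sigma)$ is
continuous. Moreover,
\begin{equation}\label{eq:target}
 X(\sigma)\rel_\sigma T'\qquad(\sigma\in\Sigma).
\end{equation}
Let $\mathcal F\subset\cE$ consist of the elements
\[
 tZ_\pm(X(\sigma)),\qquad \bigl(1+tZ_\pm(X(\sigma))\bigr)^{-1}-1
 \qquad(\sigma\in\Sigma,\ 0\le t\le1).
\]
By Propositions~\ref{prop:model} and~\ref{prop:radical}(2), this set is
compact.

Now fix the sequence $\sigma$ which Proposition~\ref{prop:compactify}
provides for $\mathcal F$. For this $\sigma$, write $Z_\pm=Z_\pm(X(\sigma))$
and $Z_\pm\rel_\sigma\widetilde Z_\pm\in\fA$. For $0\le t\le1$, the inverse
of $1+tZ_\pm$ is also related to an element of $1+\fA$. By multiplicativity
and uniqueness, that element is a two-sided inverse of
$1+t\widetilde Z_\pm$. Hence
\[
 \widetilde\alpha=1+\widetilde Z_+,\qquad
 \widetilde\beta=1+\widetilde Z_-
\]
belong to $\GL_0(\fA)$. Apply $\rel_\sigma$ to both sides of
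\eqref{eq:bounded}, with $X=X(\sigma)$. By \eqref{eq:target},
\[
 (1+T')\,\widetilde\beta(1+\widetilde C)\widetilde\beta^{-1}
 =\widetilde\alpha(1+\widetilde C)\widetilde\alpha^{-1}.
\]
Put $a=\widetilde\alpha\widetilde\beta^{-1}$ and
$b=\widetilde\beta(1+\widetilde C)\widetilde\beta^{-1}$. Then $b$ is
unipotent, so it lies in $\GL_0(\fA)$, and $(1+T')b=aba^{-1}$. Thus
$1+T'=(a,b)$.
\end{proof}

For a general element of $\GL_0(A)$, the right ideal $J_g$ may be too small
to contain a path to $1$. The next lemma enlarges it.

\begin{lemma}\label{lem:two}
If $A$ is stable, then every $g\in\GL_0(A)$ is a product of two admissible
elements.
\end{lemma}
\begin{proof}
Write $g=1+T$ and $A=B\otimes\K(\ell^2(\mathbb N))$. Let $F_n$ be the
projection onto the first $n$ coordinates, and let $S$ be the unilateral
shift. Both are multipliers of $A$. Choose a path $\gamma$ from $1$ to $g$ in
$\GL(A)$, and put
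\[
 \omega=\max_t\|\gamma(t)^{-1}\|,\qquad z(t)=g^{-1}(\gamma(t)-1)\in A.
\]
By compactness, there are $n$ and a positive contraction $e\in F_nAF_n$ with
$\|g(1-e)z(t)\|\le1/(2\omega)$ for all $t$. For $r\ge n$, set
\[
 N=eS^{*r},\qquad g_1=g(1+N),\qquad J=J_{g_1},\qquad \eta=\|TS^r\|.
\]
Then $N^2=0$ and $\|N\|\le1$, and $\eta\to0$ as $r\to\infty$.

Since $TS^r+ge=(g_1-1)S^r\in J$, we have $\dist(ge,J)\le\eta$. Multiplying on
the right by $S^{*r}$ gives $\dist(gN,J)\le\eta$. The identities
\[
 \gamma(t)-1=gez(t)+g(1-e)z(t),\qquad g(1+tN)-1=(g_1-1)-(1-t)gN
\]
now yield, for $0\le t\le1$,
\[
 \dist(\gamma(t)-1,J)\le\eta\|z(t)\|+\frac1{2\omega},\qquad
 \dist(g(1+tN)-1,J)\le\eta .
\]
Also $\|(g(1+tN))^{-1}\|\le2\omega$. For large $r$, Lemma~\ref{lem:push}
therefore applies to $\gamma$ followed by $t\mapsto g(1+tN)$. So $g_1$ is
admissible. The path $1-tN$ shows that $1-N$ is admissible, and
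$g=g_1(1-N)$.
\end{proof}

We shall use the following logarithm. The spectrum of $g\in\GL(\K)$ is
countable, so it misses a ray from $0$ other than the positive axis. Take
the branch of $\log$ on the complement of this ray with $\log1=0$. The
function $(\log z)/(z-1)$ is holomorphic near $\spec(g)$, and hence
\begin{equation}\label{eq:log}
 \log g\in(g-1)\mathcal B(\mathcal H).
\end{equation}
The spectrum of $\log g$ lies in an open horizontal strip of height $2\pi$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
For $g\in\GL(\K)$, the path $e^{t\log g}$ lies in $\GL(J_g)$ by
\eqref{eq:log}. Thus (1) follows from Theorem~\ref{thm:criterion}. Part (2)
follows from that theorem and Lemma~\ref{lem:two}.

For (3), let $P$ be a rank-one projection and put $G=\GL(\K)$. The elements
of $\GL(A)$ are the paths $[0,1]\to G$ starting at $1$. Consider
\[
 g(x)=e^{2\pi ixP}\qquad(0\le x\le1).
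\]
It is the exponential of an element of $A$, so $g\in\GL_0(A)$. It is also a
loop in $G$. By Palais \cite{Palais}, the inclusion of
$\bigcup_n\GL_n(\mathbb C)$ in $G$ is a homotopy equivalence. Therefore this
loop generates $\pi_1(G)\cong\mathbb Z$.

Suppose that $g=(a,b)$ with $a,b\in\GL(A)$. Lift $a$ and $b$ to paths
$\widehat a,\widehat b$ starting at the identity of the universal covering
group $\widehat G$. Then $x\mapsto(\widehat a(x),\widehat b(x))$ is a lift of
$g$. Since $g(1)=1$, the operators $a(1)$ and $b(1)$ commute, and so do
their logarithms. The homomorphism
\[
 \mathbb R^2\to G,\qquad (s,t)\mapsto e^{s\log a(1)}e^{t\log b(1)},
\]
lifts to a homomorphism into $\widehat G$. Hence $a(1)$ and $b(1)$ have
commuting lifts. Any two lifts of an element differ by a central element,
so $(\widehat a(1),\widehat b(1))=1$. The lift of $g$ is therefore closed,
and the loop $g$ is null-homotopic. This is a contradiction.
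\end{proof}

\begin{corollary}\label{cor:regular}
Let $A$ be a separable stable $C^*$-algebra. Suppose that $A$ has real rank
zero, or that $A$ is simple and has stable rank one. Then every
$g\in\GL_0(A)$ equals $(a,b)$ with $a,b\in\GL_0(A)$ and $b$ unipotent.
\end{corollary}
\begin{proof}
Write $g=1+T$ with $T\ne0$. Let $A_g\subset J_g$ be the hereditary
subalgebra generated by $TT^*$. Functional calculus gives positive
contractions $e,e'\in A_g$ with $e'e=e$ and $\|eT-T\|\,\|g^{-1}\|<1$. The
segment from $g$ to $1+eT$ lies in $\GL(J_g)$. So does the path
\[
 1+eT(1-t+te')\qquad(0\le t\le1),
\]
because $1+xy$ is invertible exactly when $1+yx$ is, and $(1-t+te')e=e$. Its
endpoint $g'=1+eTe'$ belongs to $\GL(A_g)$ and has trivial class in
$K_1(A)$.

Let $I$ be the ideal generated by $A_g$. Each map in
\[
 \GL(A_g)/\GL_0(A_g)\longrightarrow K_1(A_g)\longrightarrow K_1(I)
 \longrightarrow K_1(A)
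\]
is injective. Indeed, $A_g$ inherits real rank zero \cite{BrownPedersen} or
stable rank one \cite{BrownStable,Rieffel}, and either property makes the
first map injective \cite{Lin,Rieffel}. The second map is an isomorphism
because $A_g$ is full and hereditary in $I$ \cite{BrownStable}. If $A$ is
simple, then $I=A$. If $A$ has real rank zero, then projections over $A/I$
lift \cite{BrownPedersen}, so the exponential map $K_0(A/I)\to K_1(I)$
vanishes.

Thus $g'\in\GL_0(A_g)$. Hence $g$ is admissible, and
Theorem~\ref{thm:criterion} applies.
\end{proof}

For the Schatten groups we need three known results. In the first two,
$1\le p,q,r<\infty$ and $1/r=1/p+1/q$.
\begin{enumerate}
\item[(a)] If $r>2$, every element of $\Sch_r$ equals $[Y,X]$ for some
$Y\in\Sch_p$ and $X\in\Sch_q$ (Liu and Yang \cite[Theorem~1.1]{LY}).
\item[(b)] If $r\le2$, $x\in\Sch_p$, $y\in\Sch_q$, and $[x,y]$ has finite
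rank, then $\Tr[x,y]=0$ (L.~G.~Brown \cite{BrownTrace}).
\item[(c)] If $x,y$ are bounded and $[x,y]\in\Sch_1$, then
$\det(e^xe^ye^{-x}e^{-y})=e^{\Tr[x,y]}$ (Pincus' formula; see \cite{HH}).
\end{enumerate}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:schatten}}]
All the commutators in question lie in $\GL(\Sch_r)$, by H\"older's
inequality.

Let $r>2$ and $g\in\GL(\Sch_r)$. Since $(a,b)^{-1}=(b,a)$, we may assume
that $p\le q$. By \eqref{eq:log} and (a),
\[
 \frac1{2\pi i}\log g=[Y,X],\qquad Y\in\Sch_p,\quad X\in\Sch_q .
\]
The spectrum of $T=[X,Y]$ lies in an open vertical strip of width one, and
$g=e^{-2\pi iT}$. Proposition~\ref{prop:kzb} gives the required factors.

Now let $r\le2$, and let $P$ be a rank-one projection. Suppose that
$1+P=(1+x,1+y)$ with $x\in\Sch_p$ and $y\in\Sch_q$. Then
$[x,y]=P(1+y)(1+x)$ has rank one. For $j,k\ge1$, the commutator $[x^j,y^k]$
is a sum of $jk$ operators of rank at most one, and
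\[
 \|[x^j,y^k]\|_1\le jk\|x\|^{j-1}\|y\|^{k-1}\|[x,y]\|_1 .
\]
Its trace is zero by (b). For small $z\in\mathbb C$, the power series of
$[\log(1+zx),\log(1+zy)]$ thus converges in $\Sch_1$ to an operator of trace
zero. By (c), the determinant
\[
 d(z)=\det\bigl(1+z^2[x,y](1+zx)^{-1}(1+zy)^{-1}\bigr)
\]
of the commutator $(1+zx,1+zy)$ equals $1$ for small $z$. The function $d$
is holomorphic outside a closed discrete subset of $\mathbb C$ which does
not contain $1$. Hence $d(1)=1$. But $d(1)=\det(1+P)=2$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:kzb} also works with $\K$ in place of
both Schatten classes. Together with Liu's theorem \cite{Liu}, it gives a
second proof that every element of $\GL(\K)$ is a commutator, though
without the conclusion that one factor is unipotent.
\end{remark}

\end{document}
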